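\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calo}{\mathcal O}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\phi}{\varphi}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Trianalytic subvarieties of moduli spaces of local systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
We extend Simpson's theorem on subspaces of the moduli of rank one local
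systems to arbitrary rank. Every irreducible algebraic subvariety of the
moduli of local systems which is analytic in both the Betti and the
Dolbeault structure is a parallel translate of a $\C^*$-invariant one.
It is itself $\C^*$-invariant as soon as it contains one variation of
Hodge structure. We also treat closed subvarieties which are not assumed
algebraic. Their image under the Hitchin map is always algebraic, and
they are Dolbeault algebraic exactly when this image has half of their
dimension. Singularities and reducible local systems are allowed throughout.
\end{quote}

\tableofcontents

\section{Introduction}

The moduli space $M$ of semisimple local systems of rank $n$ on a smooth
projective variety has two algebraic structures: the character variety
$M_B$ and the moduli of Higgs bundles $M_\Dol$. Their complex structures
anticommute. Many natural subsets of $M$ are analytic for both. Examples
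are cohomology jump loci, and images and fibres of pullback maps. Such
subsets are called trianalytic.

Verbitsky's desingularization theorem \cite{V3} settles their local
structure: in a hyperk\"ahler manifold, a trianalytic subvariety is the
image of a totally geodesic immersion. The global structure is known in
rank one, where $M$ is a flat group. There Simpson \cite{S2} showed that an
irreducible subvariety which is algebraic in $M_B$ and in $M_\Dol$ is a
translate of a subtorus defined by a sub-Hodge structure. This is one way
to obtain the Green--Lazarsfeld structure theorem for jump loci.

In higher rank $M$ is curved and singular, and it has no group law. We show
that the statement nevertheless holds, once translation is understood in
the Riemannian sense.

\subsection{An overview}

Until Section \ref{sec:appl}, the base variety is a curve $\Sigma$ of genus
at least 2. The general case reduces to this one. The group $\C^*$ acts on
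$M_\Dol$ by scaling the Higgs field $\phi$, and its fixed points are the
complex variations of Hodge structure \cite{S1}. We write $h$ for the
Hitchin map and put $\mu=\frac12\|\phi\|^2_{L^2}$. Distances are
$L^2$-distances between gauge orbits of solutions of Hitchin's equations.

\begin{definition}
A closed subset $Y\subset M$ is {\bf trianalytic} if it is complex analytic
in $M_B$ and in $M_\Dol$. An irreducible $\C^*$-invariant trianalytic subset
is called {\bf a Hodge subvariety}. We call $Y$ {\bf algebraic} if it is
algebraic in at least one of $M_B$, $M_\Dol$.
\end{definition}

Unless stated otherwise, the words ``holomorphic'', ``irreducible'' and
``normalization'' refer to $M_\Dol$, and dimensions are complex.

\begin{theorem}\label{thm:main}
Let $Y\subset M$ be an irreducible algebraic trianalytic subvariety, and
$f:\hat Y\to M$ its normalization. There is a holomorphic family of finite
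maps $F_z:\hat Y\to M$, $z\in\C$, with $F_0=f$ and
$F_z(\hat Y)=e^z\cdot Y$, which has the following properties.
\begin{description}
\item[(i)] On a dense open set, each $F_z$ is an isometric immersion commuting
with the quaternions, and its velocity is a parallel normal vector field.
\item[(ii)] As $s\to-\infty$ in $\R$, the maps $F_s$ converge uniformly on all
of $\hat Y$ to a finite map $F_{-\infty}$. This map is again generically
isometric, and its image $Y_0$ is a Hodge subvariety. In particular, $Y$ and
$Y_0$ are at finite Hausdorff distance.
\item[(iii)] $Y$ is a Hodge subvariety if and only if it contains a complex
variation of Hodge structure.
\end{description}
\end{theorem}

We say that $Y$ is {\bf a parallel translate} of $Y_0$. In rank one this is
an ordinary translate. Part (iii) is the counterpart of Moonen's theorem
\cite{M}: a totally geodesic subvariety of a Shimura variety is special if
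and only if it contains a special point.

There are closed trianalytic subvarieties which are not algebraic, and
Theorem \ref{thm:main} fails for them (Example \ref{ex:flat}). The next
theorem describes the dividing line.

\begin{theorem}\label{thm:crit}
Let $Y\subset M$ be an irreducible trianalytic subvariety of dimension $2k$.
Then $h(Y)$ is an algebraic variety of dimension at least $k$, and the
following conditions are equivalent.
\begin{description}
\item[(a)] $Y$ is algebraic in $M_\Dol$.
\item[(b)] The volume of $Y\cap\{\mu\le R\}$ is $O(R^k)$ as $R\to\infty$.
\item[(c)] $\dim h(Y)=k$.
\item[(d)] $\lambda\cdot Y$ is trianalytic for every $\lambda\in\C^*$.
\item[(e)] $Y$ lies within bounded distance of a Hodge subvariety of
dimension $2k$.
\end{description}
These conditions hold if $Y$ is algebraic in $M_B$.
\end{theorem}

Two questions are left open. We do not classify the subvarieties with
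$\dim h(Y)>k$. We also do not decide whether the parallel translates of $Y$
sweep out a trianalytic subvariety which is locally a product.

\subsection{Earlier work}

Arapura \cite{A} proposed to study trianalytic subvarieties of $M$ as a way to
extend the Green--Lazarsfeld theorem to higher rank, and applied \cite{V3}
for this purpose. His jump loci are $\C^*$-invariant by construction, and his
main theorem says that they are integrable systems. In the arXiv text of
\cite{A}, this is derived from Theorem 3.2, which asserts that a Lagrangian
fibration stays generically Lagrangian on any finite quaternionic
subvariety. Example \ref{ex:flat} shows that this assertion needs an extra
hypothesis. Theorem \ref{thm:crit} gives the exact hypothesis for
subvarieties of $M$, and it is satisfied by the jump loci.

Trianalytic subvarieties of $M$ are also the supports of the
$(B,B,B)$-branes of Kapustin and Witten \cite{KW}. Constructions are given in
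\cite{GR} and \cite{BHS}. Hitchin \cite{H3} shows that a subintegrable system
need not be trianalytic.

In a \emph{compact} hyperk\"ahler manifold, complex deformations of a
trianalytic subvariety are trianalytic and isometric to one another
(Verbitsky \cite{V1}, \cite{V2}). The reason is Wirtinger's inequality: the
volume is determined by the homology class, and the trianalytic
subvarieties are its equality case. Our subvarieties have infinite volume,
so we need a replacement for this argument.

\subsection{The idea of the proof}

The main step is (c)$\Rightarrow$(d). We integrate Wirtinger's inequality
only over the compact fibres of $h|_Y$. For the scaled variety $e^r\cdot Y$,
the defect is then a positive $(1,1)$-current on the base. We write down a
potential $G_r$ for this current, using the Aubin--Mabuchi energy of the
fibres. The Hitchin metric satisfies
\[ |\grad\mu|^2\le 2\mu, \]
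and this gives $G_r\le0$. A plurisubharmonic function on an algebraic variety
which is bounded above is constant, so the defect vanishes. No asymptotic
description of the Hitchin metric is used, and $Y$ may lie entirely over the
discriminant.

\subsection{Contents}

\begin{itemize}
\item Section \ref{sec:moduli} lists the known facts about $M$ which we use,
and gives a transcendental example.
\item In Section \ref{sec:flow}, we show that $\hat Y$ carries a scaling flow
of its own, and deduce that $h(Y)$ is algebraic.
\item Section \ref{sec:vol} deals with volume growth and proves
(a)$\Rightarrow$(b)$\Rightarrow$(c).
\item Section \ref{sec:scale} proves (c)$\Rightarrow$(d).
\item In Section \ref{sec:parallel}, we construct the maps $F_z$ and finish
the proofs of both theorems.
\item Section \ref{sec:appl} treats varieties of any dimension, and applies
the results to jump loci with arbitrary semisimple coefficients.
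\end{itemize}

\section{Moduli spaces of local systems}\label{sec:moduli}

We normalize $dd^c$ so that $L_{\grad u}\,\omega=dd^cu$ on a K\"ahler
manifold. Products of closed positive $(1,1)$-currents with continuous local
potentials are taken in the sense of Bedford and Taylor \cite{BT}. They are
continuous under uniform convergence of potentials, and they put no mass on
proper analytic subsets. The letters $C$, $c$ denote positive constants.

\subsection{The hyperk\"ahler structure}

We identify $M$ with the space of solutions $(A,\phi)$ of Hitchin's
equations of rank $n$ and degree $0$, modulo unitary gauge transformations.
We use the following known facts.

\begin{description}
\item[(M1)] $M$ is a finite union of $\C^*$-invariant orbit type strata, which
are Zariski locally closed in $M_\Dol$ and in $M_B$. Each stratum is a
hyperk\"ahler manifold $(g,I,J,K)$ for the $L^2$-metric. Here $I$ is the
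Dolbeault and $J$ the Betti complex structure (\cite{H1}, \cite{S3},
\cite{F1}). We put $\omega=\omega_I$ and $\Omega=\omega_J+i\omega_K$.

\item[(M2)] The function $\mu$ is continuous and proper. On each stratum,
$\xi=\grad\mu$ generates the action $x\mapsto e^sx$, $s\in\R$. The field $I\xi$
generates the circle action, which is isometric and preserves $\mu$. We have
$\lambda^*\Omega=\lambda\Omega$, hence $\Omega=d\theta$ for the holomorphic
1-form $\theta=i_\xi\Omega$, and $\omega_J=dd^c_J\mu$ (\cite{H1}).

\item[(M3)] Locally on $M_\Dol$ there are continuous plurisubharmonic
functions which restrict to K\"ahler potentials of $\omega$ on every stratum
(\cite{F2}, Proposition 5.2). Thus $\omega$ can be pulled back by any
holomorphic map to $M_\Dol$.

\item[(M4)] The Hitchin map $h=(h_j)$, $h_j=\tr\phi^j$, is a proper morphism to
$\mathcal A=\bigoplus_{j=1}^nH^0(\Sigma,K_\Sigma^j)$. It is equivariant, with
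weight $j$ on the $j$-th summand (\cite{S3}). The quotient of
$(\C\times M_\Dol)\setminus(\{0\}\times h^{-1}(0))$ by the diagonal action of
$\C^*$ is a projective variety (\cite{dC}).

\item[(M5)] The Yang--Mills--Higgs flow starting at a semistable Higgs bundle
$u$ converges to a solution $u_\infty$ of Hitchin's equations, which
represents the associated graded of $u$. If $u$ is close to a solution $u_0$
in a Sobolev norm, then $\|u_\infty-u_0\|\le C\|u-u_0\|^{\alpha}$, where $C$
and $\alpha>0$ depend on $u_0$ (\cite{W}; the estimate is Proposition 3.7).
\end{description}

Let $\dist$ be the $L^2$-distance between gauge orbits. It is a continuous
metric on $M$, and on a stratum it is bounded by the lengths of paths. The
function $\sqrt{2\mu}$ is 1-Lipschitz. So bounded sets are relatively
compact, and $\dist$ is complete and defines the topology of $M$.

\subsection{Some estimates}

The vector $\xi$ is the orthogonal projection of $(0,\phi)$ to the tangent
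space of the stratum. Therefore
\begin{equation}\label{eq:grad}
|\xi|^2\le2\mu,\qquad\text{and so}\qquad
\mu(x)\le\mu(e^sx)\le e^{2s}\mu(x)\quad\text{for }s\ge0.
\end{equation}
Hitchin's equations give $\Delta|\phi|^2\ge-C|\phi|^2$ on $\Sigma$. Hence
$\|\phi\|_{L^\infty}\le C\sqrt\mu$. Put $\|h\|=\sum|h_j|^{1/j}$. Then
\begin{gather}
\|h\|^2\le C\mu,\qquad \mu\le C(1+\|h\|^2),\label{eq:comp}\\
|h_j(x)-h_j(x')|\le C\big(\mu(x)+\mu(x')\big)^{(j-1)/2}\dist(x,x').
\label{eq:lip}
\end{gather}
For the second inequality of \eqref{eq:comp}, scale $x$ into the compact set
$\{\|h\|\le1\}$ and use \eqref{eq:grad}. The other two follow from the bound
on $\|\phi\|_{L^\infty}$.

\begin{lemma}\label{lem:length}
Let $x\in M$ and $b(s)=\mu(e^sx)-\mu(x)$. Then
$\int_{-\infty}^0\sqrt{b'(s)}\,ds<\infty$.
\end{lemma}

\begin{proof}
Since $h$ is proper, $\lambda\mapsto\lambda x$ extends to a morphism
$\C\to M_\Dol$. Let $x_0$ be its value at $0$. By \cite{S3}, $M_\Dol$ is a good
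quotient of a scheme $Q$ which carries a family of semistable Higgs bundles.
In $Q\times_{M_\Dol}\C$, take the closure of the part lying over $\C^*$. It is
closed and invariant, so it contains the closed orbit over $0$. An analytic
arc through a point of this orbit gives a family $u(\tau)$ of semistable
Higgs bundles over a disc. Here $u(0)$ is polystable, and $u(\tau)$
represents $\tau^lx$ for some $l\ge1$.

Trivialize the family smoothly so that $u(0)$ solves Hitchin's equations. By
(M5), $\dist(\tau^lx,x_0)\le C|\tau|^\alpha$. Hence
$b(s)-b(-\infty)\le Ce^{\varepsilon s}$ for $s\le0$, with $\varepsilon>0$. By
the Cauchy--Schwarz inequality, the integral of $\sqrt{b'}$ over $[-j-1,-j]$
is at most $Ce^{-\varepsilon j/2}$.
\end{proof}

\begin{lemma}\label{lem:chow}
Let $\mathcal W\subset\C\times M_\Dol$ be a closed analytic subset which is
invariant under the diagonal action of $\C^*$. Then its fibre over $1\in\C$ is
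algebraic. In particular, Hodge subvarieties are algebraic in $M_\Dol$.
\end{lemma}

\begin{proof}
Apply Chow's theorem to the image of $\mathcal W$ in the projective variety
of (M4).
\end{proof}

\subsection{Trianalytic subvarieties}

We use the desingularization theorem in the following form (\cite{V3},
Sections 3 and 6; see also \cite{A}, Section 2). Let a closed subset of a
hyperk\"ahler manifold be analytic for $I$ and $J$. Then it is locally a
finite union of hyperk\"ahler submanifolds, and its normalization is a
hyperk\"ahler manifold, immersed totally geodesically.

An irreducible analytic subset $Y\subset M_\Dol$ meets exactly one stratum $S$
in a dense open subset. We call $S$ {\bf the stratum of $Y$}.

\begin{lemma}\label{lem:tri}
If the tangent spaces of $Y$ at the smooth points of $Y\cap S$ are
quaternionic, then $Y$ is trianalytic.
\end{lemma}

\begin{proof}
Let $d=\dim Y$, and let $E$ be the complement in $Y$ of the smooth part of
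$Y\cap S$. Then $Y\setminus E$ is a closed complex submanifold of
$M_B\setminus E$ of dimension $d$. The set $E$ is closed, and it is a
countable union of submanifolds of strata, of real dimension at most $2d-2$.
So it has zero $(2d-1)$-dimensional Hausdorff measure in an affine embedding
of $M_B$. By Shiffman's theorem \cite{Sh}, the closure $Y$ of $Y\setminus E$
is analytic in $M_B$.
\end{proof}

In particular, the irreducible components of a trianalytic set are
trianalytic.

\begin{example}\label{ex:flat}
Let $n=1$, so that $M=H^1(\Sigma,\C)/2\pi iH^1(\Sigma,\Z)$. On harmonic forms,
$J$ is multiplication by $i$, and
\[ I\gamma=i\,\overline{\gamma^{0,1}}-i\,\overline{\gamma^{1,0}},\qquad
h(\gamma)=\tfrac12\big(\gamma^{1,0}+\overline{\gamma^{0,1}}\big). \]
Let $\alpha,\beta$ be independent holomorphic 1-forms. Put
$\gamma_1=\alpha+\bar\beta$ and $\gamma_2=\beta-\bar\alpha$. Then
$I\gamma_1=i\gamma_2$, so $W=\C\gamma_1+\C\gamma_2$ is a quaternionic line.
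We have
\[ 2h(x\gamma_1+y\gamma_2)=(x-\bar y)\alpha+(y+\bar x)\beta, \]
so $h$ maps $W$ bijectively to a complex plane. The image $Y$ of $W$ in $M$ is
therefore closed and trianalytic, with $\dim Y=\dim h(Y)=2$. It contains the
trivial local system, but it is not $\C^*$-invariant.
\end{example}

\section{The flow on a trianalytic subvariety}\label{sec:flow}

Both theorems are clear when $Y$ is a point. From now on $Y$ is irreducible
and trianalytic, of dimension $2k>0$, with stratum $S$. Let
$f:\hat Y\to M$ be its normalization and $N=f^{-1}(S)$. Then $N$ is a
hyperk\"ahler manifold, immersed in $S$ totally geodesically. The set
$Y\setminus S$ is trianalytic, so its components have even dimension. Hence
$\hat Y\setminus N$ has codimension at least 2. We keep the notation
$\mu,\omega,\Omega,\theta$ for the pullbacks to $\hat Y$.

Let $p:\hat Y\to Z$ be the Stein factorization of $h\circ f$. So $Z$ is a
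normal Stein space, finite over the closed analytic set $h(Y)$, and
$\calo(Z)=\calo(\hat Y)$. Put $m=\dim Z$. Fix a resolution
$\tilde Y\to\hat Y$ which is an isomorphism over $N$, and write $p$ also for
the map $\tilde Y\to Z$. Outside a proper analytic subset of $Z$, this map is
a proper submersion of manifolds. Denote the complement of that subset by
$Z^\circ$.

\begin{lemma}\label{lem:iso}
The form $\Omega$ extends holomorphically to $\tilde Y$ and vanishes on the
fibres over $Z^\circ$. In particular, $m\ge k$.
\end{lemma}

\begin{proof}
By \eqref{eq:grad}, $i\theta\wedge\bar\theta\le C\mu\,\omega$ on $N$. The
current $\omega$ has locally finite mass on $\tilde Y$ by (M3). So $\theta$ has
locally square integrable coefficients, and extends holomorphically. The
fibres are bimeromorphic to projective varieties, so holomorphic forms on
them are closed. Thus $\Omega=d\theta$ vanishes on them. A general fibre meets
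$N$, where $\Omega$ is symplectic, so its dimension $2k-m$ is at most $k$.
\end{proof}

\subsection{Construction of the flow}

Let $\eta$ be the gradient of $\mu$ on $N$, that is, the tangential part of
$\xi$. Since $N$ is totally geodesic, $\nabla\eta$ is the tangential part of
$\nabla\xi$. It commutes with $I$, so $\eta$ is holomorphic and $I\eta$ is a
Killing field. The normal spaces of $N$ are quaternionic, hence
$\Omega$-orthogonal to $N$. Therefore
\begin{equation}\label{eq:liouville}
i_\eta\Omega=\theta,\qquad L_\eta\theta=\theta\qquad\text{on }N.
\end{equation}

\begin{proposition}\label{prop:flow}
The field $\eta$ generates a holomorphic action
$\Psi:\C\times\hat Y\to\hat Y$, $(z,y)\mapsto\psi_z(y)$. Writing $z=s+it$, we
have $\mu\circ\psi_{it}=\mu$, and $\mu\le\mu\circ\psi_s\le e^{2s}\mu$ for
$s\ge0$. On $\C\times\hat Y$,
\begin{equation}\label{eq:KN}
\Psi^*\omega=\omega+dd^c\Pi,\qquad\text{where}\quad
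\Pi(z,y)=\int_0^s\mu(\psi_\sigma y)\,d\sigma .
\end{equation}
\end{proposition}

\begin{proof}
By normality, $\eta$ extends to a holomorphic vector field on $\hat Y$, which
has a local flow. Since $|\eta|^2\le|\xi|^2\le2\mu$, the statements about $\mu$
hold along the trajectories of $\eta$ and $I\eta$ which stay in $N$. Such
trajectories are dense, because $\hat Y\setminus N$ has real codimension at
least 4. So the statements hold everywhere by continuity. As $\mu$ is proper,
the flow is complete.

The contraction of $\partial_t$ with either side of \eqref{eq:KN} is
$-d(\mu\circ\Psi)$. Both sides are closed $(1,1)$-forms, and they agree on
$\{0\}\times N$. So \eqref{eq:KN} holds near $(z,y)$ whenever the trajectory
from $y$ to $\psi_sy$ and on to $\psi_{s+it}y$ stays in $N$. The remaining set
is closed and has real codimension at least 3. The difference of the local
potentials is continuous, and pluriharmonic outside this set. Hence it is
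pluriharmonic everywhere.
\end{proof}

\begin{lemma}\label{lem:fixed}
Every nonempty closed $\Psi$-invariant subset of $\hat Y$ contains a fixed
point. Every $\Psi$-invariant holomorphic function on $\hat Y$ is constant.
\end{lemma}

\begin{proof}
Let $y$ minimize $\mu$ on the subset. Then $\mu(\psi_zy)=\mu(y)$ for $s\le0$,
so $\Pi(\cdot,y)$ is linear on this half-plane. By \eqref{eq:KN}, the curve
$z\mapsto f(\psi_zy)$ has zero area there. Since $\omega$ is K\"ahler on every
stratum, the curve is constant. As $f$ is finite, $y$ is fixed.

Let $\Phi$ be an irreducible component of the fixed locus. Restricting
\eqref{eq:KN} to $\C\times\Phi$, we find that $s\,\mu(y)$ is pluriharmonic.
Hence $\mu$ is constant on $\Phi$, and $\Phi$ is compact. A holomorphic
function $u$ on $\hat Y$ therefore takes only countably many values on the
fixed locus. If $u$ is invariant, then each of its level sets contains a
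fixed point. So $u$ takes countably many values, and is constant.
\end{proof}

\subsection{The Hitchin image is algebraic}

\begin{proposition}\label{prop:base}
The set $h(Y)$ is an algebraic subvariety of $\mathcal A$. Every
plurisubharmonic function on $Z^\circ$ which is bounded above is constant.
\end{proposition}

\begin{proof}
The maps $\psi_{it}$ preserve the seminorms $\sup_{\mu\le R}|u|$ on
$\calo(\hat Y)$. By Montel's theorem, their orbits are relatively compact. So
they generate a compact abelian group of operators, and its eigenfunctions
span a dense subspace of $\calo(\hat Y)$. An eigenfunction satisfies
$u\circ\psi_z=e^{wz}u$ with $w\in\R$. Backward trajectories stay in compact
sets, so $w\ge0$. By Lemma \ref{lem:fixed}, $w>0$ unless $u$ is constant.

The action descends to $Z$. Let $o\in Z$ be the image of a fixed point. Since
$Z$ is Stein, we can choose nonconstant eigenfunctions $u_1,\dots,u_l$ which
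generate the maximal ideal $\mathfrak m$ of $\calo_{Z,o}$. Let $w>0$ be the
least of their weights. For small $\varepsilon$, the component $U$ of
$\{\max|u_i|<\varepsilon\}$ containing $o$ is a small neighbourhood of $o$. It
is preserved by $\psi_z$ for $s\le0$.

Let $u$ be the pullback to $Z$ of a polynomial on $\mathcal A$ of weighted
degree at most $D$. Suppose that $u\in\mathfrak m^q$ with $qw>D$. For $x\in U$,
\[ |u(\psi_zx)|\le Ce^{qws}\quad(s\le0),\qquad
   |u(\psi_zx)|\le Ce^{Ds}\quad(s\ge0). \]
The second bound follows from \eqref{eq:comp} and Proposition
\ref{prop:flow}. So the entire function $e^{-qwz}u(\psi_zx)$ is bounded, and
tends to $0$ as $s\to+\infty$. It vanishes, and hence $u=0$.

Thus the restrictions to $h(Y)$ of polynomials of degree at most $D$ inject
into $\calo_{Z,o}/\mathfrak m^q$, where $q=\lfloor D/w\rfloor+1$. They form a
space of dimension $O(D^m)$. So the Zariski closure of $h(Y)$ has dimension
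$m$. It is irreducible, and therefore equals $h(Y)$.

Finally, let $G$ be plurisubharmonic and bounded above on $Z^\circ$. It extends
to the normal space $Z$. By Noether normalization of $h(Y)$, there is a finite
map $Z\to\C^m$. The maximum of $G$ over its fibres is plurisubharmonic and
bounded above on $\C^m$, hence constant. So $G$ attains its supremum, and is
constant.
\end{proof}

\section{Volume growth}\label{sec:vol}

Let $v(R)$ be the volume of $N\cap\{\mu\le R\}$.

\begin{proposition}\label{prop:lower}
We have $v(R)\ge cR^m$ for large $R$.
\end{proposition}

\begin{proof}
Let $\beta$ be a flat K\"ahler form on $\mathcal A$, with unit ball
$\mathbb B$. For $T\ge1$, let $h_T=(T^{-j}h_j)$ and
$N_T=N\cap h_T^{-1}(\mathbb B)$. By \eqref{eq:comp}, $\mu\le CT^2$ on $N_T$. By
\eqref{eq:lip}, $h_T^*\beta\le CT^{-2}\omega$ on $N_T$. Hence
\[ v(CT^2)\ge c\,T^{2m}\int_{N_T}\omega^{2k-m}\wedge h_T^*\beta^m. \]
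The integral of $\omega^{2k-m}$ over a fibre above $Z^\circ$ is a positive
constant. So the last integral is at least a constant times the volume of
$T^{-1}h(Y)\cap\mathbb B$. For large $T$, the analytic set $T^{-1}h(Y)$ meets
the ball of radius $1/2$. By Lelong's inequality, its volume in $\mathbb B$ is
bounded below.
\end{proof}

\begin{proposition}\label{prop:upper}
If $Y$ is algebraic in $M_\Dol$ or in $M_B$, then $v(R)=O(R^k)$.
\end{proposition}

\begin{proof}
Suppose that $Y$ is algebraic in $M_\Dol$. The volume form of $N$ is a constant
multiple of $\Omega^k\wedge\bar\Omega^k$. On any complex subspace of dimension
$2k$ in a tangent space of $S$, this form is at most $C\omega^{2k}$. Let
$\mathcal K=\{\|h\|\le1\}$. Since $\Omega$ has weight one,
\[ \int_{Y\cap\{\|h\|\le T\}}\Omega^k\wedge\bar\Omega^k
 =T^{2k}\int_{T^{-1}Y\cap\mathcal K}\Omega^k\wedge\bar\Omega^k
 \le CT^{2k}\int_{T^{-1}Y\cap\mathcal K}\omega^{2k}. \]
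The varieties $T^{-1}Y$ belong to an algebraic family, so they have bounded
degree in a projective embedding. By (M3) and the Chern--Levine--Nirenberg
inequality, the last integral is bounded. Now use \eqref{eq:comp}.

Suppose that $Y$ is algebraic in $M_B$. Embed $M_B$ in an affine space by
traces $\tau_1,\dots,\tau_l$, and let $u=\log(2+\sum|\tau_i|^2)$. We claim that
\begin{equation}\label{eq:betti}
u\le C(1+\sqrt\mu),\qquad\mu\le Cu^2 .
\end{equation}
The first inequality holds because the holonomy of $A+\phi+\phi^*$ along a
fixed loop has norm at most $\exp(C\|\phi\|_{L^\infty})$.

For the second, consider the tuple of matrices which a semisimple
representation assigns to a set of generators and their inverses. Choose a
conjugate of minimal norm. Minimal tuples form a closed cone, on which the
homogeneous invariants of positive degree have no common zero except $0$. So
the norm of our tuple is at most $e^{Cu}$. The generators then move the base
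point of $GL(n,\C)/U(n)$ by at most $Cu$. Geodesic interpolation over a fixed
triangulation of $\Sigma$ gives an equivariant map with Lipschitz constant at
most $Cu$. The harmonic metric minimizes energy, and its energy is a fixed
multiple of $\mu$. This proves \eqref{eq:betti}.

We now work on a resolution of the affine variety $Y\subset M_B$. There $\mu$ is
continuous and plurisubharmonic by (M2). For a large constant $C_1$ and
$T\ge1$, let
\[ \chi=\max\big(\mu+1,\;C_1T(u-T)\big). \]
Then $\chi=\mu+1$ on $\{u\le T\}$. By \eqref{eq:betti}, $\chi=C_1T(u-T)$ near
$\{u=2T\}$. Stokes' formula gives
\[ \int_{u<T}\omega_J^{2k}\le\int_{u<2T}(dd_J^c\chi)^{2k}
 =(C_1T)^{2k}\int_{u<2T}(dd_J^cu)^{2k}\le CT^{2k}\deg Y. \]
By the first inequality of \eqref{eq:betti}, $v(R)=O(R^k)$.
\end{proof}

Together with Lemma \ref{lem:iso}, these two propositions prove
(a)$\Rightarrow$(b)$\Rightarrow$(c) in Theorem \ref{thm:crit}. They also show
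that algebraicity in $M_B$ implies (b).

\section{Scaling preserves trianalyticity}\label{sec:scale}

We first need a form of Wirtinger's inequality.

\begin{lemma}\label{lem:wirt}
There is a constant $c_k>0$ with the following property. Let $T$ be an
$I$-complex subspace of dimension $2k$ in a quaternionic Hermitian space. Let
$\Lambda\subset T$ be an $\Omega$-isotropic complex subspace of dimension $k$.
Then
\[ \frac{\omega^{k+1}}{k+1}\;\ge\;c_k\,\Omega\wedge\bar\Omega\wedge\omega^{k-1} \]
on every $(k+1)$-dimensional complex subspace of $T$ containing $\Lambda$.
Equality holds on all these subspaces if and only if $T$ is quaternionic.
\end{lemma}

\begin{proof}
Write the subspace as $\Lambda\oplus\C a$, where $a\perp\Lambda$ is a unit
vector with dual coordinate $\zeta$. On it,
$\Omega=d\zeta\wedge\Omega(a,\cdot)|_\Lambda$. The norm of the functional
$\Omega(a,\cdot)|_\Lambda$ is the length of the orthogonal projection
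$\operatorname{pr}_\Lambda Ja$. So, for a suitable $c_k$, the right hand side
equals $|\operatorname{pr}_\Lambda Ja|^2$ times the left hand side. This proves
the inequality.

Equality for all $a$ means that $J(T\cap\Lambda^\perp)=\Lambda$, and then
$T=\Lambda\oplus J\Lambda$ is quaternionic. Conversely, $J\Lambda$ is orthogonal
to $\Lambda$ by isotropy. If $T$ is quaternionic, this gives
$T\cap\Lambda^\perp=J\Lambda$.
\end{proof}

\begin{theorem}\label{thm:scale}
If $\dim h(Y)=k$, then $\lambda\cdot Y$ is trianalytic for all
$\lambda\in\C^*$.
\end{theorem}

\begin{proof}
The circle acts by isometries which preserve the span of $J$ and $K$. So it
suffices to treat $\lambda=e^r$, $r\in\R$.

We work with the proper submersion $p$ from an open subset of $\tilde Y$ to
$Z^\circ$. Its fibres have dimension $k$, and they are isotropic by Lemma
\ref{lem:iso}. Let $f_r=e^r\cdot f$ and $\omega_r=f_r^*\omega$. Then
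$f_r^*\Omega=e^r\Omega$, and
\[ \omega_r=\omega+dd^cP_r,\qquad P_r(y)=\int_0^r\mu(e^sf(y))\,ds. \]
This holds on $N$ because $L_\xi\omega=dd^c\mu$. It holds on $\tilde Y$ because
all potentials are continuous. The products of currents below put no mass on
$\tilde Y\setminus N$, so their direct images are computed by integration over
the fibres in $N$.

\medskip\noindent{\bf Step 1: Wirtinger's inequality on the base.}
Consider the closed positive $(1,1)$-current
\[ \varpi=c_k\,p_*\big(\Omega\wedge\bar\Omega\wedge\omega_r^{k-1}\big) \]
on $Z^\circ$. It does not depend on $r$. This is clear for $k=1$. For $k\ge2$,
the difference between its values at $r$ and at $0$ is $dd^c$ of the function
\[ c_k\sum_{j=0}^{k-2}p_*\big(P_r\,\Omega\wedge\bar\Omega\wedge\omega^j
   \wedge\omega_r^{k-2-j}\big). \]
This function is zero, because $\Omega$ vanishes on the fibres.

Apply Lemma \ref{lem:wirt} to $T=df_r(T_yN)$, taking for $\Lambda$ the image of
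the tangent space to the fibre. Integrating over the fibres, we obtain
\begin{equation}\label{eq:wirt}
D_r:=\frac{p_*\omega_r^{k+1}}{k+1}-e^{2r}\varpi\;\ge\;0 .
\end{equation}
By the equality case of the lemma and continuity, $D_r=0$ if and only if all
the spaces $df_r(T_yN)$ are quaternionic. In particular, $D_0=0$.

\medskip\noindent{\bf Step 2: a potential for $D_r$.}
Define continuous functions on $Z^\circ$ by
\[ \bar\mu=p_*(\mu\,\omega^k),\qquad
 E_r=\frac1{k+1}\sum_{j=0}^kp_*\big(P_r\,\omega^j\wedge\omega_r^{k-j}\big). \]
The sum for $dd^cE_r$ telescopes. Using $D_0=0$, we get
\begin{equation}\label{eq:energy}
dd^cE_r=\frac{p_*(\omega_r^{k+1}-\omega^{k+1})}{k+1}=D_r+(e^{2r}-1)\varpi .
\end{equation}
As $r\to0$, we have $P_r/r\to\mu$ locally uniformly, and hence
$E_r/r\to\bar\mu$. Divide \eqref{eq:energy} by $r$. Letting $r\to0$ from above,
\eqref{eq:wirt} gives $dd^c\bar\mu\ge2\varpi$. Letting $r\to0$ from below gives
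the opposite inequality. So $dd^c\bar\mu=2\varpi$, and the function
\[ G_r=E_r-\frac{e^{2r}-1}{2}\,\bar\mu \]
satisfies $dd^cG_r=D_r$. In particular, it is plurisubharmonic.

\medskip\noindent{\bf Step 3: the potential is bounded above.}
Let $L$ be a fibre. For $0\le j<k$, put
$\Theta=\omega^j\wedge\omega_r^{k-1-j}$. Then
\[ \int_LP_r\,(\omega_r-\omega)\wedge\Theta
 =-\int_LdP_r\wedge d^cP_r\wedge\Theta\le0 . \]
Replacing the factors $\omega_r$ by $\omega$ one at a time, we find that
$E_r\le p_*(P_r\,\omega^k)$.

By \eqref{eq:grad}, $\mu(e^sx)\le e^{2s}\mu(x)$ for $s\ge0$, and the reverse
inequality holds for $s\le0$. For either sign of $r$, integration gives
\[ P_r\le\frac{e^{2r}-1}2\,\mu . \]
Therefore $G_r\le0$.

\medskip
By Proposition \ref{prop:base}, $G_r$ is constant. Hence $D_r=0$, and the
spaces $df_r(T_yN)$ are quaternionic. By Lemma \ref{lem:tri}, $e^r\cdot Y$ is
trianalytic.
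\end{proof}

The two currents compared in \eqref{eq:wirt} are familiar. The first is the
K\"ahler form on a space of cycles \cite{Va}. The second is the special
K\"ahler form on a family of complex Lagrangian submanifolds \cite{H2}.

\section{Parallel translation to a Hodge subvariety}\label{sec:parallel}

In the first two subsections, we assume condition (d) of Theorem
\ref{thm:crit}. We compare the two flows by means of the holomorphic map
\[ F:\C\times\hat Y\to M,\qquad F_z(y)=e^z\cdot f(\psi_{-z}y). \]
Each $F_z$ is finite, with image $e^z\cdot Y$. Let
$\mathcal U=\{(z,y):\psi_{-z}y\in N\}$. This is the complement of an analytic
subset, and $F$ maps it to $S$. On $\mathcal U$, the velocity of the family is
\[ V=\partial F/\partial s=\xi-dF_z(\eta). \]

\subsection{The family is parallel}

\begin{proposition}\label{prop:par}
On $N\cap\psi_z(N)$, the map $F_z$ is an isometric immersion commuting with
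$I$, $J$, $K$, and $V$ is a parallel normal field. There is a point $x_0\in Y$
such that
\begin{equation}\label{eq:b}
\mu\circ F_z=\mu+b(s),\qquad|V|^2=b'(s),\qquad\text{where }
b(s)=\mu(e^sx_0)-\mu(x_0).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:liouville}, $\psi_z^*\theta=e^z\theta$. The form $\theta$ also has
weight one on $S$. So $F_z^*\theta=\theta$ and $F_z^*\Omega=\Omega$. For a
tangent vector $a$ to $\hat Y$, we get
\[ \Omega(V,dF_z(a))=\theta(a)-\Omega(\eta,a)=0 . \]
By (d), the image of $dF_z$ is quaternionic. Hence $V$ and $IV$ are orthogonal
to it. The form $F^*\omega$ therefore has no mixed components on $\mathcal U$:
\[ F^*\omega=F_z^*\omega+|V|^2\,ds\wedge dt . \]
This form is closed, and the slices of $\mathcal U$ in both directions are
connected. So $F_z^*\omega$ does not depend on $z$, and $|V|$ does not depend
on $y$. Thus $F_z$ preserves $\omega$ and $\Omega$. This means that it is
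isometric and commutes with the quaternions.

The field $V$ is a holomorphic section of $F_z^*TS$. The curvature of this
bundle is of type $(1,1)$ for $I$, $J$ and $K$, so its contraction with
$\omega$ is zero. By the Bochner formula, $\Delta|V|^2$ is a positive multiple
of $|\nabla V|^2$. As $|V|$ does not depend on $y$, the field $V$ is parallel.

Finally, $V$ is the normal part of $\xi$. So
$\partial_s(\mu\circ F)=g(\xi,V)=|V|^2$ and
$\partial_t(\mu\circ F)=g(\xi,IV)=0$. Hence $\mu\circ F_z-\mu$ is a function
$b(s)$ of $s$ alone, with $b'=|V|^2$. By continuity, this identity holds on all
of $\C\times\hat Y$. Let $y_0$ be a fixed point of $\Psi$ (Lemma
\ref{lem:fixed}). Evaluating at $y_0$ gives \eqref{eq:b} with $x_0=f(y_0)$.
\end{proof}

\subsection{The limit}

\begin{proposition}\label{prop:limit}
As $s\to-\infty$, the maps $F_s$ converge uniformly to a finite holomorphic
map $F_{-\infty}$. It is generically isometric, and its image $Y_0$ is a Hodge
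subvariety of dimension $2k$. Moreover, $Y$ is algebraic in $M_\Dol$.
\end{proposition}

\begin{proof}
For $y\in N$, the path $s\mapsto F_s(y)$ has speed $\sqrt{b'}$ outside a
discrete set. By continuity, for all $y\in\hat Y$ and $s_1<s_2$,
\[ \dist\big(F_{s_1}(y),F_{s_2}(y)\big)\le\int_{s_1}^{s_2}\sqrt{b'(s)}\,ds . \]
By Lemma \ref{lem:length}, the maps $F_s$ converge uniformly. The limit
$F_{-\infty}$ is holomorphic. It is proper, because $\mu\circ F_{-\infty}-\mu$
is constant. So $Y_0$ is an irreducible closed analytic subset of $M_\Dol$.

For real $r$, we have $e^r\cdot F_s=F_{s+r}\circ\psi_r$. Hence
$e^r\cdot F_{-\infty}=F_{-\infty}\circ\psi_r$. By analytic continuation this
holds for complex $r$, so $Y_0$ is $\C^*$-invariant.

The map $F_s:(N,J)\to M_B$ is continuous. It is holomorphic outside a closed
set of real codimension at least 4, hence everywhere. The limit $F_{-\infty}$
is therefore $J$-holomorphic on $N$ too. A dense open subset of $N$ is mapped
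to the stratum of $Y_0$. On this subset, (M2) gives
\[ F_{-\infty}^*\omega_J=dd^c_J(\mu\circ F_{-\infty})=dd_J^c\mu=\omega_J . \]
So $F_{-\infty}$ is generically an isometric immersion commuting with the
quaternions. By Lemma \ref{lem:tri}, $Y_0$ is trianalytic of dimension $2k$.
Also $F_{-\infty}^*\omega=\omega$ on $\hat Y$, by continuity of the potentials.
Hence no curve is contracted, and $F_{-\infty}$ is finite.

Consider $\mathcal W=\{(\lambda,x):x\in\lambda\cdot Y\}\subset\C^*\times M_\Dol$.
It is an irreducible closed analytic set of dimension $2k+1$. The circle acts
by isometries and preserves $Y_0$. So $\lambda\cdot Y$ lies in an arbitrarily
small metric neighbourhood of $Y_0$ when $|\lambda|$ is small. The closure of
$\mathcal W$ in $\C\times M_\Dol$ thus adds only points of $\{0\}\times Y_0$,
which has dimension $2k$. By the Remmert--Stein theorem, this closure is
analytic. It is $\C^*$-invariant, so $Y$ is algebraic by Lemma \ref{lem:chow}.
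\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
The first assertion is Proposition \ref{prop:base} together with Lemma
\ref{lem:iso}. Section \ref{sec:vol} gives (a)$\Rightarrow$(b)$\Rightarrow$(c)
and the last assertion. Theorem \ref{thm:scale} is (c)$\Rightarrow$(d). By
Proposition \ref{prop:limit}, (d) implies (a) and (e).

It remains to prove (e)$\Rightarrow$(c). Let $Y'$ be the Hodge subvariety in
(e). It is algebraic by Lemma \ref{lem:chow}, so $h(Y')$ is a closed cone of
dimension $k$. Suppose that $T_i\to\infty$, $x_i\in Y$, and that
$T_i^{-1}\cdot h(x_i)$ converges. Then $\mu(x_i)=O(T_i^2)$ by \eqref{eq:comp}.
Choose $x_i'\in Y'$ at bounded distance from $x_i$. By \eqref{eq:lip},
$T_i^{-1}\cdot h(x_i')$ has the same limit. So the weighted cone at infinity
of $h(Y)$ lies in $h(Y')$. Since $h(Y)$ is algebraic, this cone has dimension
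$m$. Hence $m\le k$, and so $m=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:crit}, $Y$ satisfies (d). Parts (i) and (ii) are
Propositions \ref{prop:par} and \ref{prop:limit}.

A Hodge subvariety contains the fixed point $\lim_{\lambda\to0}\lambda x$ for
each of its points $x$. To prove the converse, let $y\in N$. At the point
$e^sf(y)=F_s(\psi_sy)$, we have $|\xi|^2\ge|V|^2=b'(s)$. Integrating, and
passing to the closure, we obtain
\[ \mu(e^sx)-\mu(x)\ge b(s)\ge0\qquad\text{for all }x\in Y,\ s\ge0 . \]
If some $x\in Y$ is fixed by $\C^*$, then $b(s)=0$ for $s\ge0$. Hence $V=0$ at
$z=0$. So $\xi$ is tangent to $N$, and $Y$ is $\C^*$-invariant.
\end{proof}

\section{Some applications}\label{sec:appl}

\subsection{Integrable systems and rigidity}

\begin{corollary}
Let $Y\subset M$ be irreducible, algebraic and trianalytic.
\begin{description}
\item[(i)] The general fibre of $p:\hat Y\to Z$ is a Lagrangian abelian variety
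contained in $N$.
\item[(ii)] If the normal bundle of $N$ in $S$ has no nonzero parallel section,
then $Y$ is a Hodge subvariety. In particular, it contains a complex variation
of Hodge structure.
\end{description}
\end{corollary}

\begin{proof}
The components of $Y\setminus S$ are algebraic and trianalytic, of dimension
less than $2k$. By Theorem \ref{thm:crit}, their Hitchin images have dimension
less than $k=\dim Z$. So a general fibre lies in $N$. It is Lagrangian by
Lemma \ref{lem:iso}, and a torus by the Liouville--Arnold theorem. It is
projective, being finite over a projective variety. Part (ii) follows from
Proposition \ref{prop:par} at $z=0$.
\end{proof}

Part (i) recovers the integrability theorem of \cite{A}, without the
assumption that $Y$ meets the stable locus.

\subsection{Varieties of higher dimension}

Let $X$ be a connected smooth projective variety of dimension at least 2, and
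$M(X,n)$ its moduli of local systems of rank $n$. Choose a smooth complete
intersection curve $\Sigma\subset X$ of high degree. Restriction to $\Sigma$
is an injective $\C^*$-equivariant map $M(X,n)\to M$. It is a morphism for
both algebraic structures (\cite{A}, Section 4). It is proper, because
$\pi_1(\Sigma)\to\pi_1(X)$ is surjective.

So a subset of $M(X,n)$ is trianalytic, or algebraic, exactly when its image
is. The image of $M(X,n)$ is closed and $\C^*$-invariant. Together with $Y$, it
contains all the $\lambda\cdot Y$ and their limit $Y_0$. Thus Theorems
\ref{thm:main} and \ref{thm:crit} hold for subvarieties of $M(X,n)$, with the
metric and the Hitchin map induced from $M$.

\subsection{Jump loci with arbitrary coefficients}

The following loci are not $\C^*$-invariant in general.

\begin{corollary}
Let $X$ be as above, or a curve of genus at least 2. Let $Y$ be an irreducible
component of one of the following subsets of $M(X,n)$.
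\begin{description}
\item[(i)] The locus
$\mathcal J(\mathbb V)=\{\rho:\dim H^i(X,\rho\otimes\mathbb V)\ge j\}$, where
$\mathbb V$ is any semisimple local system on $X$.
\item[(ii)] The locus $\mathcal J(\mathbb V)=\{\rho:\pi^*\rho\cong\mathbb V\}$,
where $\pi:X'\to X$ is a morphism from a smooth projective variety and
$\mathbb V$ is any semisimple local system on $X'$.
\end{description}
Let $\mathbb V_0=\lim_{\lambda\to0}\lambda\cdot\mathbb V$ be the limiting
variation of Hodge structure. Then $Y$ is a parallel translate of a Hodge
subvariety $Y_0\subset\mathcal J(\mathbb V_0)$. In particular, the
normalization of $Y$ is a finite, generically isometric cover of $Y_0$.
\end{corollary}

\begin{proof}
Tensor products and pullbacks are $\C^*$-equivariant morphisms for both
algebraic structures (\cite{S1}, \cite{S3}). The untwisted jump loci are
$\C^*$-invariant, and Zariski closed for both structures (\cite{A}, Sections 4
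and 6). So in each case the set of pairs $(\rho,\mathbb V)$ with
$\rho\in\mathcal J(\mathbb V)$ is $\C^*$-invariant and Zariski closed for both
structures. Hence $Y$ is algebraic and trianalytic, and
$\lambda\cdot Y\subset\mathcal J(\lambda\cdot\mathbb V)$. Apply Theorem
\ref{thm:main} and let $\lambda\to0$.
\end{proof}

\end{document}
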